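\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\S{\mathbb{S}}
\newcommand\calB{\mathcal B}
\newcommand\one{\mathbf 1}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal average decay estimate for domains with rough boundary: the threshold $C^{5/4}$ in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the boundary of a domain in $\R^n$ must be for the Fourier transform of its indicator function to decay, in spherical mean, as fast as that of a ball: $C^{1,\alpha}$ is enough exactly when $\alpha \geq \frac14$. The proof rests on a sharp estimate for waves restricted to rough submanifolds, which also extends the known bounds for restrictions of eigenfunctions and for the Helmholtz single layer operator to this setting.
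\end{abstract}

\maketitle

\section{Introduction}

For $n \geq 2$, let $\Omega \subset \R^n$ be a nonempty bounded open set and let $d\theta$ be the uniform probability measure on $\S^{n-1}$. To $\Omega$ we associate the spherical mean
\[
A_\Omega(R)=\int_{\S^{n-1}} |\widehat{\one_\Omega}(R\theta)|^2 d\theta .
\]
The average decay estimate is the inequality
\begin{equation} \label{AD}
A_\Omega(R) \les R^{-(n+1)}, \qquad R \geq 1 .
\end{equation}
It holds for a ball, and no $\Omega$ admits a better exponent, because $\one_\Omega \notin H^{\frac12}$. Much of its interest comes from counting lattice points. Let $D_\Omega(R)$ be the $L^2$ norm of $\#(\Z^n \cap (RU\Omega+x))-R^n|\Omega|$ with respect to $(U,x) \in SO(n) \times [0,1]^n$. As in Kendall \cite{Ke}, Parseval's identity gives
\begin{equation} \label{kendall}
D_\Omega(R)^2=R^{2n} \sum_{l \in \Z^n \setminus \{0\}} A_\Omega(2\pi R|l|),
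\end{equation}
so \eqref{AD} implies $D_\Omega(R) \les R^{\frac{n-1}2}$.

The estimate \eqref{AD} requires no curvature of $\partial \Omega$. It was proved by Varchenko \cite{Va} for smooth boundaries and by Podkorytov \cite{Po} for planar convex sets. Brandolini, Hofmann and Iosevich \cite{BHI} established it in all dimensions for convex sets, and for domains with boundary of class $C^{3/2}=C^{1,\frac12}$. To our knowledge this is still the best result on the H\"older scale, and the following question has been open.

\begin{problem} \label{prob}
For which $\alpha$ does \eqref{AD} hold for every bounded domain with $C^{1,\alpha}$ boundary? Is a $C^1$, or a Lipschitz, boundary sufficient?
\end{problem}

We first formalize the regularity conditions. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty) \to [0,\infty)$ with $\omega(0)=0$ and $\omega(t) \geq t$ on $[0,1]$. A set $\Sigma$ is \emph{of class $C^{1,\omega}$ and dimension $m$} if it is a finite union of compact subsets of embedded $m$-dimensional $C^1$ submanifolds, whose local parametrizations have derivatives with modulus of continuity $O(\omega)$. Edges and corners are therefore allowed. We equip $\Sigma$ with the $m$-dimensional Hausdorff measure $\sigma$. When we speak of a domain with $C^{1,\omega}$ boundary, we require in addition that it is locally the region below a single graph. We set
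\begin{equation} \label{Lam}
\Lambda(\lambda)=\exp\Big( C \int_{1/\lambda}^1 \frac{\omega(t)}t dt \Big) \quad \text{for } \lambda \geq 1, \qquad \Lambda(\lambda)=1 \quad \text{for } \lambda<1,
\end{equation}
where $C$ depends on the underlying geometry but not on $\lambda$. The factor $\Lambda$ is bounded if $\omega$ satisfies the Dini condition, in particular if $\omega(t)=t^\alpha$. Every compact $C^1$ submanifold is of class $C^{1,\omega}$ for some $\omega$, and we always have $\Lambda(\lambda) \les_\epsilon \lambda^\epsilon$ for $\lambda \geq 1$.

Our main theorem answers Problem \ref{prob}.

\begin{theo} \label{mainT}
Let $n \geq 2$.

i) If $\Omega \subset \R^n$ is a bounded domain with $C^{1,\omega}$ boundary, then for $R \geq 1$
\begin{equation} \label{mainE}
A_\Omega(R) \les R^{-(n+1)} \big( 1+R^{\frac12} \omega(1/R)^2 \Lambda(R) \big).
\end{equation}
In particular, a $C^{1,\alpha}$ boundary gives $A_\Omega(R) \les R^{-(n+1)}(1+R^{\frac12-2\alpha})$.

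ii) For every $0<\alpha<\frac14$ there are a bounded domain $\Omega$ with $C^{1,\alpha}$ boundary and a sequence $R_j \to \infty$ such that $A_\Omega(R_j) \geq R_j^{-(n+1)+\frac12-2\alpha}/\log R_j$.
\end{theo}

From \eqref{kendall}, keeping only one term with $|l|=1$ for the lower bound, we obtain the following.

\begin{cor}
Let $0<\alpha \leq 1$. Each of the estimates \eqref{AD} and $D_\Omega(R) \les R^{\frac{n-1}2}$ holds for all bounded domains with $C^{1,\alpha}$ boundary if and only if $\alpha \geq \frac14$. Both fail for some $C^1$ domains.
\end{cor}

Behind part i) is a trace estimate for a hypersurface $\Sigma$ of class $C^{1,\omega}$:
\begin{equation} \label{trace0}
\int_{\S^{n-1}} |\widehat{f d\sigma}(R\theta)|^2 d\theta \les R^{-(n-1)} R^{\frac12} \Lambda(R) \|f\|^2_{L^2(\Sigma)} .
\end{equation}
The factor $R^{\frac12}$ is already needed for a hyperplane. A few comments put \eqref{trace0} in perspective:

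- with the elementary factor $R$ in place of $R^{\frac12}$, our argument returns the exponent $\frac32$ of \cite{BHI};

- when $n=2$, \eqref{trace0} follows from the size of the Bessel kernel, so the difficulty lies in $n \geq 3$;

- the theorem of Du and Zhang \cite{DZ}, which uses only the bound $\sigma(B_r) \les r^{n-1}$, gives the factor $R^{\frac{n-1}n+\epsilon}$ and would lead to $\alpha>\frac{n-1}{2n}$. For $n \geq 5$, the examples of Luc\`a and Rogers \cite{LR} show that this bound on $\sigma$ alone cannot give $R^{\frac12}$.

The estimate \eqref{trace0} is the Euclidean model for the restriction of eigenfunctions to submanifolds. Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n$, and let $\Pi_\lambda$ be the spectral projector of $\sqrt{-\Delta_g}$ onto $[\lambda,\lambda+1]$. For smooth submanifolds the sharp exponents are due to Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu}; see also Tataru \cite{Ta}, and \cite{WZ} for the endpoint in codimension two. Galkowski and Smith \cite{GS} obtained the $L^2$ bound for $C^{1,1}$ hypersurfaces in $\R^n$, and Blair \cite{Bl} treated rough metrics. Arbitrary sets were considered in \cite{EP} and, on surfaces, in \cite{GMX}; in higher dimensions the results of \cite{EP} do not reach the smooth exponents when $p$ is small and the set is large. We show that one continuous derivative is enough to reach them.

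\begin{theo} \label{eigT}
i) Let $\Sigma \subset M$ be of class $C^{1,\omega}$ and dimension $1 \leq m \leq n-1$. For $2 \leq p \leq \infty$ let $\kappa=\frac{m+1}p-\frac{n-1}2$. Then for $\lambda \geq 2$
\[
\| \Pi_\lambda \|_{L^2(M) \to L^p(\Sigma)} \les \lambda^{\frac{n-1}2-\frac mp} \times
\begin{cases}
1, & \kappa<0, \\
(\log \lambda)^{\frac12} \Lambda(\lambda), & \kappa=0, \\
\lambda^{\frac\kappa2} \Lambda(\lambda), & \kappa>0.
\end{cases}
\]
In particular, for $m=n-1$ and $p=2$ the norm is $O(\lambda^{\frac14})$ if $\Sigma$ is $C^{1,\alpha}$ for some $\alpha>0$, and $O(\lambda^{\frac14+\epsilon})$ if $\Sigma$ is $C^1$.

ii) If $n \geq 3$, the flat torus contains a Lipschitz hypersurface $\Sigma$ with $\| \Pi_\lambda \|_{L^2 \to L^2(\Sigma)} \ges \lambda^{\frac14} (\log \lambda)^{\frac14}$ along a sequence $\lambda \to \infty$.
\end{theo}

Another consequence concerns acoustic scattering. Let $G_\lambda$ be the outgoing fundamental solution of $-\Delta-\lambda^2$ in $\R^n$, and let $S_\lambda f=(G_\lambda * f d\sigma)|_\Sigma$ be the single layer operator. For Lipschitz boundaries and $n=2,3$, the bound $\lambda^{\frac{n-3}2}$ on $L^2(\Sigma)$ was proved in \cite{CGLL}. The bound $\lambda^{-\frac12} \log \lambda$ is known for piecewise $C^{1,1}$ hypersurfaces \cite{GS}; see also \cite{HT}, where the power is shown to be optimal. We lower the regularity and remove the logarithm.

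\begin{theo} \label{slT}
If $\Sigma \subset \R^n$ is of class $C^{1,\omega}$ and dimension $n-1$, then $\|S_\lambda\|_{L^2(\Sigma) \to L^2(\Sigma)} \les \lambda^{-\frac12} \Lambda(\lambda)$ for $\lambda \geq 1$.
\end{theo}

Our use of curvature has a precedent in Bejenaru's proof \cite{Be} of the $(n-1)$-linear restriction estimate; for later work on that problem see \cite{BeCh,Te,End}. There, the waves meeting an algebraic variety are sorted into transversal and tangent ones. The transversal waves require no curvature. For a tangent wave, the shape operator is used only in the direction orthogonal to all the normals involved, where it gives a localization at scale $R^{-\frac12}$, and the remaining directions are handled by transversality alone. Our argument has a similar division. Directions transversal to $\partial\Omega$ satisfy \eqref{AD} with no use of regularity. For a wave tangent to an $m$-dimensional $\Sigma$, we obtain dispersion from the $n-m$ normal directions, and we ask only for orthogonality in the $m-1$ tangential directions transversal to the wave.

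Since $\Sigma$ is given, polynomial partitioning is not needed. On the other hand, the localization itself is not available here, because the tangent plane of a rough submanifold is not determined to precision $R^{-\frac12}$. We rely on Lemma \ref{kL}, a version of H\"ormander's $L^2$ theorem \cite{Ho} on $C^1$ graphs. On such graphs we can integrate by parts only once, which is not enough for Schur's test. We show instead that the error produced by this single integration is controlled by the same operator at a smaller scale, and we conclude with a Gronwall argument. The Whitney decomposition used there is the one from bilinear restriction theory \cite{TVV}, and the scale by scale accounting resembles the submultiplicativity arguments for fractal uncertainty principles \cite{DJ}. The dyadic $TT^*$ scheme in Section \ref{sma} is that of \cite{BGT}.

Two questions are not settled here. We do not know whether $\Lambda$ can be removed for $C^1$ submanifolds that fail the Dini condition. Nor do we know the optimal power of $R$ in \eqref{trace0} for general Lipschitz hypersurfaces when $n \geq 3$. Neither question affects the answer to Problem \ref{prob}.

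In the rest of this section we fix notation and recall some classical kernel asymptotics. Section \ref{tdg} contains the geometric preliminaries, and Section \ref{osc} the estimate on rough graphs. In Section \ref{sma} we prove Proposition \ref{mainP} and deduce all the upper bounds from it. The examples are constructed in Section \ref{ex}.

\subsection{Notation}

We write $\hat f(\xi)=\int e^{-ix\cdot\xi} f(x)dx$. Implicit constants may depend on $n,p,M,\Sigma,\Omega$ and $\omega$, but never on a frequency or a dyadic scale. The constant in \eqref{Lam} may increase from line to line. We denote by $d(x,y)$ the distance in $M$ or in $\R^n$, and we fix $N=10n$. Concavity of $\omega$ will be used through the inequality $\omega(t)/t \geq \omega(s)/s$ for $t \leq s$.

Several times we separate variables in the following standard way. A function that is smooth on a neighborhood of a compact set is multiplied by a cutoff and expanded in a Fourier series. On that set it becomes a sum of exponentials, whose coefficients are summable with a bound given by finitely many derivatives.

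\subsection{Classical results concerning oscillatory kernels}

We call $K(x,y)$ a \emph{wave kernel at frequency $\lambda$} if $K=K_0+\sum_\pm e^{\pm i\lambda d(x,y)} a_\pm(x,y)$, where $K_0$ is bounded and supported in $d \leq 2/\lambda$, while the $a_\pm$ are supported in $d \geq 1/\lambda$ and satisfy
\begin{equation} \label{symb}
|\partial^\beta_{x,y} a_\pm| \les_\beta (\lambda d)^{-\frac{n-1}2} d^{-|\beta|}.
\end{equation}
The first and third statements below are the asymptotics of Bessel and Hankel functions, see for instance \cite[Chapter VIII]{St} for the first. The second is the usual consequence of the Hadamard parametrix, see \cite{So,BGT}.

\begin{lema} \label{ker}
i) The function $\int_{\S^{n-1}} e^{i\lambda\theta\cdot(x-y)} d\theta$ is a wave kernel at frequency $\lambda$.

ii) If $\chi$ is a Schwartz function and $\hat\chi$ is supported in a sufficiently small neighborhood of $0$, then the kernel of $\chi(\sqrt{-\Delta_g}-\lambda)$ equals $\lambda^{n-1}K+O(1)$, where $K$ is a wave kernel at frequency $\lambda$.

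iii) We have $G_\lambda(x)=\lambda^{n-2}G_1(\lambda x)$. For $|x| \geq \frac12$, $G_1(x)=e^{i|x|}b(|x|)$ with $b$ a symbol of order $-\frac{n-1}2$. For $|x| \leq 4$, $|G_1(x)| \les |x|^{2-n}$ if $n \geq 3$, and $|G_1(x)| \les 1+|\log|x||$ if $n=2$.
\end{lema}

\section{Tools from differential geometry} \label{tdg}

Curvature enters through a single identity. If $x \neq y$ and $e=\frac{x-y}{|x-y|}$, then
\begin{equation} \label{shape}
\partial_x \partial_y |x-y|=-\frac{I-e \otimes e}{|x-y|}.
\end{equation}
On $e^\perp$ this is, up to sign, the shape operator at $x$ of the sphere centered at $y$. Its restriction to $W \times W$, for any subspace $W \subset e^\perp$, is $-|x-y|^{-1}I$. In our argument $W$ plays the role that the span of the normals to the other hypersurfaces plays in \cite{Be}.

The next result reduces the geometry to a small perturbation of the flat one. Here $M$ is a closed manifold or $\R^n$.

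\begin{lema} \label{patch}
Let $\Sigma \subset M$ be of class $C^{1,\omega}$ and dimension $m$, and let $\eta>0$. Then $\Sigma$ is a finite union of compact sets, called patches, of diameter less than $\frac1{10}$. Each patch lies in a chart in which $d$ is within a factor $1.1$ of the Euclidean distance and the following hold:

i) the patch is contained in the graph of a $C^1$ map $\gamma:\R^m \to \R^{n-m}$ with $|D\gamma| \leq \eta$ and $|D\gamma(u)-D\gamma(v)| \les \omega(|u-v|)$;

ii) if $z$ lies in the patch and $\rho>0$ is at most twice its diameter, then
\[
\Phi_{z,\rho}(x,y)=\rho^{-1} d(z+\rho x,z+\rho y)
\]
differs from $|x-y|$ by at most $\eta$ in $C^N(\{|x|,|y| \leq 10n, \ |x-y| \geq \frac1{10}\})$.

If $M=\R^n$, the chart is given by a rigid motion.
\end{lema}

\begin{proof}
Fix a point on one of the submanifolds, and take normal coordinates centered there in which the tangent plane is $\R^m \times \{0\}$. Locally the submanifold is the graph of a map $\gamma_0$ with $\gamma_0(0)=0$, $D\gamma_0(0)=0$, and $D\gamma_0$ has modulus $O(\omega)$. Let $\gamma(u)=\zeta(u/\epsilon)\gamma_0(u)$, where $\zeta$ is a bump function equal to $1$ near $0$. Then $|D\gamma| \les \omega(\epsilon)$. The oscillation of $D\gamma$ over a distance $t \leq \epsilon$ is $O(\omega(t)+\omega(\epsilon)t/\epsilon)=O(\omega(t))$, and for $t>\epsilon$ it is $O(\omega(\epsilon))=O(\omega(t))$. This gives i) for small $\epsilon$.

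The function $\Phi_{z,\rho}$ is the distance function of the metric $g(z+\rho\,\cdot)$. As $z \to 0$ and $\rho \to 0$, this metric converges to the Euclidean one in $C^\infty$ on compact sets. The exponential map depends smoothly on the metric, so ii) holds on a small enough neighborhood. Compactness finishes the proof.
\end{proof}

\section{Oscillatory integrals on rough graphs} \label{osc}

In this section $1 \leq \ell \leq n-1$ and $\R^n=\R^\ell \times \R^{n-\ell}$. We write $\nabla_\parallel$ and $\nabla_\perp$ for the gradients in the two factors. Given $C^1$ maps $\gamma,\tilde\gamma:\R^\ell \to \R^{n-\ell}$, we let $X(u)=(u,\gamma(u))$ and $Y(v)=(v,\tilde\gamma(v))$.

\begin{lema} \label{kL}
For every $A \geq 1$ there is $0<r<1$, depending only on $A$ and $n$, with the following property. Let $\Phi$ be real valued, with $C^N$ norm at most $A$ on $B(x_0,\frac1A) \times B(y_0,\frac1A)$. Assume that the $\ell \times \ell$ matrix $H=\nabla_{\parallel,x}\nabla_{\parallel,y}\Phi(x_0,y_0)$ satisfies $\|H^{-1}\| \leq A$, and that
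\[
|D\gamma| \leq r, \qquad |D\tilde\gamma| \leq r, \qquad |D\gamma(u)-D\gamma(u')| \leq C_0\, \omega(|u-u'|).
\]
If $a$ is supported in $B(x_0,r) \times B(y_0,r)$ and $\lambda \geq \frac12$, then
\begin{equation} \label{hor}
\Big\| \int e^{i\lambda\Phi(X(u),Y(v))} a(X(u),Y(v)) g(v) dv \Big\|_{L^2_u} \les \lambda^{-\frac\ell2} \Lambda(\lambda) \|a\|_{C^N} \|g\|_{L^2}.
\end{equation}
The constants, including the one in $\Lambda$, depend only on $A,n,C_0$ and $\omega(1)$.
\end{lema}

\begin{proof}
We may assume that $x_0=y_0=0$ and that both graphs meet $B(0,r)$. Then $X(u)$ and $Y(v)$ are $O(r)$ whenever $u$ and $v$ are. After separating the variables in $a$, it suffices to estimate
\[
Sg(u)=\int e^{i\lambda\Phi(X(u),Y(v))} g(v)dv
\]
on $\{|u| \leq r\}$, for $g$ supported in $\{|v| \leq r\}$. All functions $g$ below have this support. We use the weight
\[
w(u)=\Big(1-\frac{|u|^2}{4r^2}\Big)_+^{2\ell+1}.
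\]
For dyadic $b \leq r$, let $\calB(b)$ be the best constant in
\[
\int |Sg|^2 w \leq \calB(b) \|g\|_{L^2}^2
\]
when $g$ is supported in a dyadic cube of side $b$. Our goal is to prove $\calB(b) \les \lambda^{-\ell}\Lambda(\lambda)$. For such $g$ the Cauchy--Schwarz inequality gives
\begin{equation} \label{triv}
\|Sg\|_{L^\infty}^2 \leq b^\ell \|g\|_{L^2}^2 .
\end{equation}
This settles the case $b \leq b_0$, where $b_0$ is the smallest dyadic number with $b_0 \geq 1/\lambda$.

The main step is the following claim. Let $b_0 \leq b \leq r$, and let $J_1,J_2$ be dyadic cubes of side $b$ which do not touch but whose parents do. Let $h=(\lambda b)^{-1} \leq 1$. If $g_i$ is supported in $J_i$, then
\begin{equation} \label{pair}
\Big| \int Sg_1 \overline{Sg_2}\, w \Big| \les \Big( (\omega(h)+h^{\frac12}) \calB(b)+\lambda^{-\ell}h \Big) \|g_1\|_{L^2} \|g_2\|_{L^2}.
\end{equation}

To prove it, let $c_i$ be the center of $J_i$ and let $\hat J_i=\frac32 J_i \times B(\tilde\gamma(c_i),2\sqrt\ell\, rb)$. This set contains a neighborhood of $Y(J_i)$ of width $\approx b$, with a constant depending on $r$. For $y=(v,y_\perp) \in \hat J_1$ and $y'=(v',y'_\perp) \in \hat J_2$ we have $|v-v'| \approx b$ and $|y_\perp-y'_\perp|=O(rb)$. Define
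\[
\psi(x)=\Phi(x,y)-\Phi(x,y').
\]
The first and second derivatives of $\psi$ in $x$ are $O(b)$. Let $P_h$ be the mollification of $D\gamma$ at scale $h$, so that
\[
|P_h| \leq r, \qquad |P_h-D\gamma| \les \omega(h), \qquad |\nabla P_h| \les \omega(h)/h.
\]
With all derivatives of $\psi$ evaluated at $X(u)$, we set
\[
V(u)=\nabla_\parallel \psi+P_h(u)^T \nabla_\perp \psi.
\]
For $|u| \leq 2r$ we have $V=H(v-v')+O(rb)$, with a constant depending only on $A$ and $n$. We fix $r$ so small that $|V| \approx b$. From now on constants may depend on $r$.

The field $E=V/|V|^2$ satisfies $|E| \les b^{-1}$ and, since $\omega(h) \geq h$, also $|\nabla E| \les b^{-1}\omega(h)/h$. Moreover
\[
E \cdot \nabla(\psi \circ X)=1+E \cdot (D\gamma-P_h)^T \nabla_\perp \psi .
\]
The divergence of the compactly supported $C^1$ field $e^{i\lambda \psi \circ X} wE$ has integral zero. Therefore
\begin{equation} \label{ibp}
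\int e^{i\lambda\psi \circ X} w \, du=\int e^{i\lambda\psi \circ X} q \, du, \qquad q=-wE \cdot (D\gamma-P_h)^T \nabla_\perp \psi-\frac1{i\lambda} \operatorname{div}(wE).
\end{equation}
The bounds above give $|q| \les \omega(h)w+h|\nabla w|$. We have $|\nabla w| \les w^{\frac{2\ell}{2\ell+1}}$, and by distinguishing whether or not $w^{\frac1{2\ell+1}} \geq h^{\frac12}$ we obtain
\[
|q| \les Q(u):=(\omega(h)+h^{\frac12}) w(u)+h^{\ell+1} \one_{\{|u| \leq 2r\}}.
\]
Although $q=q(u,y,y')$ is rough in $u$, it depends on $(y,y')$ only through the first two $x$-derivatives of $\psi$. These are $O(b)$, and their derivatives in $(y,y')$ are $O(1)$. Hence $|(b\,\partial_{y,y'})^\beta q| \les Q(u)$ on $\hat J_1 \times \hat J_2$ for $|\beta| \leq 2n+1$. Separating the variables $y,y'$ at scale $b$, we find that on $Y(J_1) \times Y(J_2)$
\[
q(u,y,y')=\sum_{j,j' \in \Z^n} c_{jj'}(u) e_j(y) \overline{e_{j'}(y')}, \qquad |e_j|=1, \qquad |c_{jj'}(u)| \les \frac{Q(u)}{(1+|j|+|j'|)^{2n+1}}.
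\]
We take $y=Y(v)$ and $y'=Y(v')$ in \eqref{ibp}, and integrate against $g_1(v)\overline{g_2(v')}$. This yields
\[
\int Sg_1 \overline{Sg_2}\, w=\sum_{j,j'} \int c_{jj'}\, S\big((e_j \circ Y)g_1\big)\, \overline{S\big((e_{j'} \circ Y)g_2\big)}\, du .
\]
For the first term of $Q$ we use the Cauchy--Schwarz inequality and the definition of $\calB(b)$. For the second we use \eqref{triv} and $h^{\ell+1}b^\ell=\lambda^{-\ell}h$. This proves \eqref{pair}.

Now let $g$ be supported in a dyadic cube $J$ of side $b_*$, with $b_0<b_* \leq r$. The set $J \times J$ is the disjoint union of products of two kinds:

- products of equal or touching dyadic cubes of side $b_0$;

- products $J_1 \times J_2$ as in the claim, of side $b$ with $b_0 \leq b<b_*$.

\noindent Each cube occurs in $O(1)$ of these products. We expand $\int |Sg|^2w$ accordingly, and apply \eqref{triv} to the first kind and \eqref{pair} to the second. Since $\sum_{b \geq b_0} (\lambda b)^{-1} \les 1$, we obtain
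\[
\calB(b_*) \leq C\lambda^{-\ell}+\sum_{b_0 \leq b<b_*} \epsilon_b \calB(b), \qquad \epsilon_b=C\Big( \omega\big(\tfrac1{\lambda b}\big)+(\lambda b)^{-\frac12} \Big).
\]
Only smaller scales appear on the right. By induction, $\calB(b_*) \leq C\lambda^{-\ell} \prod_{b_0 \leq b<b_*} (1+\epsilon_b)$. Finally $\sum_b \epsilon_b \les 1+\int_{1/\lambda}^1 \omega(t) \frac{dt}t$, and so $\calB(b_*) \les \lambda^{-\ell}\Lambda(\lambda)$. The ball $\{|v| \leq r\}$ is covered by $O(1)$ dyadic cubes of side at most $r$, and $w \ges 1$ on $\{|u| \leq r\}$. This gives \eqref{hor}.
\end{proof}

\section{Main Argument} \label{sma}

Let $K$ be a wave kernel at frequency $\lambda \geq 1$. Choose $\beta \in C_c^\infty((\frac12,2))$ with $\sum_\rho \beta(t/\rho)=1$ for $t>0$, where $\rho$ is dyadic. We write
\[
K=K_0+\sum_{\rho \geq 1/(2\lambda)} K_\rho, \qquad K_\rho=\beta(d/\rho) \sum_\pm e^{\pm i\lambda d} a_\pm,
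\]
and we use the same letters for the corresponding integral operators. All our upper bounds are consequences of the next result.

\begin{prop} \label{mainP}
Let $\Sigma'$ be an $m$-dimensional patch given by Lemma \ref{patch}, with $\eta$ small enough in terms of $n$. Then
\begin{equation} \label{dyad}
\|K_0\|_{L^2(\Sigma') \to L^2(\Sigma')} \les \lambda^{-m}, \qquad \|K_\rho\|_{L^2(\Sigma') \to L^2(\Sigma')} \les \lambda^{-m} (\lambda\rho)^{\frac{m+2-n}2} \Lambda(\lambda\rho).
\end{equation}
\end{prop}

\begin{proof}
The first bound follows from Schur's test, because $\sigma(\Sigma' \cap B_t) \les t^m$.

For the second we may assume that $\rho$ is at most twice the diameter of $\Sigma'$. We cover $\Sigma'$ by cubes of side $\rho$. Each of them interacts through $K_\rho$ with $O(1)$ others, so it suffices to treat one such pair. We pick $z \in \Sigma'$ in one of the two cubes and rescale by $\rho$ about $z$. The graph from Lemma \ref{patch} is transformed into another graph, still called $\gamma$, which satisfies i) with the same constants because $\rho \leq 1$. The rescaling contributes the factor $\rho^m$, and \eqref{symb} contributes $(\lambda\rho)^{-\frac{n-1}2}$. It remains to show that the kernel
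\begin{equation} \label{resc}
e^{\pm i\lambda\rho\, \Phi_{z,\rho}(x,y)} a(x,y),
\end{equation}
where $\|a\|_{C^N} \les 1$ and $a$ is supported in $\{|x|,|y| \leq 5n, \ \frac13 \leq |x-y| \leq 3\}$, has norm $O((\lambda\rho)^{-\frac{m-1}2}\Lambda(\lambda\rho))$ on the graph. This is trivial if $m=1$, so let $m \geq 2$.

By a partition of unity we may assume that $a$ is supported in $B(x_0,r) \times B(y_0,r)$ with $|x_0-y_0| \approx 1$, where $r$ is fixed below. The space $\R^m \times \{0\}$ contains an $(m-1)$-dimensional subspace $W$ orthogonal to $x_0-y_0$. After a rotation of $\R^m$ we have $W=\R^{m-1} \times \{0\}$. By \eqref{shape} and Lemma \ref{patch} ii), the mixed Hessian of $\Phi_{z,\rho}$ at $(x_0,y_0)$, restricted to $W \times W$, is $-|x_0-y_0|^{-1}I+O(\eta)$. Thus the phase satisfies the hypotheses of Lemma \ref{kL} with $\ell=m-1$ and with $A$ depending only on $n$. We take the corresponding $r$ and require $\eta \leq r$.

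We now freeze the coordinate $u_m=s$. Each slice is the graph over $W$ of the map $u \mapsto (s,\gamma(u,s))$, and this map satisfies the remaining hypotheses of Lemma \ref{kL}. Hence \eqref{resc} has norm $O((\lambda\rho)^{-\frac{m-1}2}\Lambda(\lambda\rho))$ between any two slices. The two frozen coordinates range over bounded intervals, and $\sigma$ is comparable to Lebesgue measure in the graph coordinates. Minkowski's inequality and the Cauchy--Schwarz inequality give the same bound on the whole graph. We conclude by noting that
\[
\rho^m (\lambda\rho)^{-\frac{n-1}2} (\lambda\rho)^{-\frac{m-1}2}=\lambda^{-m}(\lambda\rho)^{\frac{m+2-n}2}. \qedhere
\]
\end{proof}

\subsection{Spectral clusters}

We prove Theorem \ref{eigT} i). It suffices to consider one patch $\Sigma'$. Choose $\chi \geq 0$ as in Lemma \ref{ker} ii), with $\chi \geq 1$ on $[0,1]$. By the $TT^*$ identity for $\chi^{\frac12}(\sqrt{-\Delta_g}-\lambda)$,
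\[
\|\Pi_\lambda\|^2_{L^2(M) \to L^p(\Sigma')} \les \lambda^{n-1} \|K\|_{L^{p'}(\Sigma') \to L^p(\Sigma')}+1.
\]
We interpolate \eqref{dyad} with the pointwise bounds $|K_0| \les 1$ and $|K_\rho| \les (\lambda\rho)^{-\frac{n-1}2}$. This gives
\[
\|K\|_{L^{p'}(\Sigma') \to L^p(\Sigma')} \les \lambda^{-\frac{2m}p} \Big( 1+\sum_{1/(2\lambda) \leq \rho \leq 1} (\lambda\rho)^\kappa \Lambda(\lambda\rho) \Big).
\]
If $\kappa<0$ the sum is bounded, since $\Lambda(t) \les_\epsilon t^\epsilon$. If $\kappa=0$ it is $O(\Lambda(\lambda)\log\lambda)$, and if $\kappa>0$ it is $O(\lambda^\kappa\Lambda(\lambda))$. These are the three cases of the theorem.

\subsection{The Euclidean trace estimate}

Let $\Sigma \subset \R^n$ be of class $C^{1,\omega}$ and dimension $n-1$. We prove a localized form of \eqref{trace0}: if $f \in L^2(\Sigma)$ is supported in a ball of radius $t$, then for every $R>0$
\begin{equation} \label{trace}
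R^{n-1} \int_{\S^{n-1}} |\widehat{fd\sigma}(R\theta)|^2 d\theta \les (1+Rt)^{\frac12} \Lambda(R) \|f\|^2_{L^2(\Sigma)}.
\end{equation}
If $R \leq 1$ or $Rt \leq 1$, this follows from the Cauchy--Schwarz inequality. Otherwise we split $f$ among the patches and expand the square. By Lemma \ref{ker} i), the integral becomes the quadratic form of a wave kernel at frequency $R$, in which only scales $\rho \les \min(t,1)$ occur. Proposition \ref{mainP} with $m=n-1$ then bounds the left-hand side of \eqref{trace} by a constant times
\[
\Big( 1+\sum_{1/(2R) \leq \rho \les \min(t,1)} (R\rho)^{\frac12} \Lambda(R) \Big) \|f\|_{L^2(\Sigma)}^2 ,
\]
and the sum is geometric.

\subsection{The single layer operator}

We prove Theorem \ref{slT}. Different patches now interact, so we work on the Fourier side and use \eqref{trace}. Write
\[
G_\lambda=G^0+\sum_{\rho \geq 1/\lambda} G^\rho, \qquad G^\rho(x)=\beta(|x|/\rho)G_\lambda(x).
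\]
The term $G^0$ is supported in $|x| \leq 4/\lambda$. By Lemma \ref{ker} iii) and Schur's test it contributes $O(\lambda^{-1})$. Among the other terms only those with $\rho \les 1$ are relevant. They are radial, and for every $L$
\begin{equation} \label{mult}
|\widehat{G^\rho}(R\theta)| \les_L \frac\rho\lambda (1+\rho|R-\lambda|)^{-L}.
\end{equation}
Indeed, if $R \approx \lambda$ we use polar coordinates and Lemma \ref{ker} i), iii). The amplitude then has total size $\lambda^{n-2}(\lambda\rho)^{-(n-1)}\rho^n=\rho/\lambda$, and we integrate by parts in $|x|$ against the phases $(\lambda \pm R)|x|$. For the other values of $R$, the phase $\lambda|x|-R\theta\cdot x$ has gradient $\ges \lambda+R$, and we integrate by parts in $x$.

Since $G^\rho$ is supported in $|x| \leq 2\rho$, it suffices to test it on functions $f,g$ supported in balls of radius $\rho$. Plancherel's theorem, \eqref{trace} and \eqref{mult} give
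\[
\Big| \int (G^\rho * fd\sigma)\, \bar g\, d\sigma \Big| \les \frac\rho\lambda \int_0^\infty \frac{(1+R\rho)^{\frac12} \Lambda(R)}{(1+\rho|R-\lambda|)^L} dR \ \|f\|_{L^2(\Sigma)} \|g\|_{L^2(\Sigma)}.
\]
Because $\lambda\rho \geq 1$, the numerator is $O\big((\lambda\rho)^{\frac12}\Lambda(\lambda)(1+\rho|R-\lambda|)^{C}\big)$. For large $L$ we find that $G^\rho$ contributes $O(\lambda^{-1}(\lambda\rho)^{\frac12}\Lambda(\lambda))$. Summing over dyadic $\rho \les 1$ proves the theorem.

\subsection{Average decay: transversal directions}

We turn to Theorem \ref{mainT} i). If $\nu$ is the outer unit normal, the divergence theorem gives
\[
\widehat{\one_\Omega}(R\theta)=\frac iR \int_{\partial\Omega} e^{-iR\theta\cdot x}\, \theta\cdot\nu \, d\sigma.
\]
We use a smooth partition of unity and rigid motions, and extend the local graphs as in Lemma \ref{patch}. The integral on the right becomes, up to unimodular factors, a finite sum of terms
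\[
I(\theta)=\int_{\R^{n-1}} e^{-iR\psi(u)} a(u,\theta) du, \qquad \psi(u)=\theta'\cdot u+\theta_n\gamma(u), \qquad \theta=(\theta',\theta_n).
\]
Here $|\nabla\gamma| \leq \frac1{10}$ and $a=(\theta_n-\theta'\cdot\nabla\gamma(u))\varphi(u,\gamma(u))$ with $\varphi \in C_c^\infty(\R^n)$. Thus $a$ is linear in $\theta$, and its coefficients are compactly supported and have modulus of continuity $O(\omega)$.

We first consider the directions with $|\theta'| \leq \frac14$. Let $\zeta \geq 0$ be a smooth function on the sphere, equal to $1$ for these directions and supported in $\{|\theta'| \leq \frac12\}$. If $x \neq y$ lie on the graph, then $|x_n-y_n| \leq \frac1{10}|x'-y'|$. The critical points $\pm\frac{x-y}{|x-y|}$ of $\theta \mapsto \theta\cdot(x-y)$ therefore stay a fixed distance away from the support of $\zeta$, and
\[
\Big| \int_{\S^{n-1}} e^{-iR\theta\cdot(x-y)} \zeta(\theta) d\theta \Big| \les (1+R|x-y|)^{-n}.
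\]
Treating each coefficient of $a$ separately and expanding the square, we obtain
\begin{equation} \label{est1}
\int_{|\theta'| \leq \frac14} |I(\theta)|^2 d\theta \les R^{-(n-1)}.
\end{equation}

\subsection{Average decay: tangent directions}

Now let $|\theta'| \geq \frac14$. Let $\gamma_h$ and $a_h$ be the mollifications in $u$ at scale $h=1/R$, and define
\[
V=\theta'+\theta_n\nabla\gamma_h(u), \qquad E=V/|V|^2.
\]
These formulas make sense on the open set $\mathcal O=\{\theta \in \R^n: |\theta'|>\frac15, \ |\theta|<\frac32\}$, where $|V| \geq \frac1{20}$. We have $E\cdot\nabla\psi=1+\theta_n E\cdot\nabla(\gamma-\gamma_h)$. Integrating the divergence of $e^{-iR\psi}a_hE$, we find
\[
I(\theta)=\int e^{-iR\psi} q(u,\theta) du, \qquad q=(a-a_h)-a_h\theta_n E\cdot\nabla(\gamma-\gamma_h)+\frac1{iR} \operatorname{div}(a_hE).
\]
The differences $a-a_h$ and $\nabla(\gamma-\gamma_h)$ are $O(\omega(h))$, while $\nabla a_h$ and $\nabla^2\gamma_h$ are $O(\omega(h)/h)$. Hence $q$ and each of its $\theta$-derivatives are $O(\omega(1/R))$ on $\mathcal O$. Separating the variable $\theta$, we can write, for $\theta \in \S^{n-1}$ with $|\theta'| \geq \frac14$,
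\[
q(u,\theta)=\sum_{j \in \Z^n} e^{ij\cdot\theta} q_j(u), \qquad |q_j| \les (1+|j|)^{-n-1} \omega(1/R),
\]
with all the $q_j$ supported in one compact set independent of $R$. We apply \eqref{trace0} on the graph of $\gamma$ to each $q_j$ and sum:
\begin{equation} \label{est2}
\int_{|\theta'| \geq \frac14} |I(\theta)|^2 d\theta \les R^{-(n-1)} R^{\frac12} \omega(1/R)^2 \Lambda(R).
\end{equation}

\subsection{Conclusion}

Adding \eqref{est1} and \eqref{est2}, and restoring the factor $R^{-2}$ from the divergence theorem, we obtain \eqref{mainE}. If $\omega(t)=t^\alpha$, then $\Lambda$ is bounded and $R^{\frac12}\omega(1/R)^2=R^{\frac12-2\alpha}$. This finishes the proof of Theorem \ref{mainT} i).

\section{Examples} \label{ex}

\subsection{Argument for Theorem \ref{mainT} ii)}

We add small ripples to a flat part of the boundary. Let $\Omega_0$ be a smooth bounded domain that agrees with $\{x_n<0\}$ inside $[-2,2]^n$. Choose nonzero smooth functions $0 \leq \varphi_j \leq 1$ with pairwise disjoint supports in the unit ball of $\R^{n-1}$, and let
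\[
\gamma_j(u)=R_j^{-1-\alpha} \varphi_j(u) \cos(R_ju_1).
\]
The numbers $R_j \geq 2^j+\|\varphi_j\|_{C^2}$ are chosen inductively below. We have $|\nabla\gamma_j| \les R_j^{-\alpha}$ and $|\nabla^2\gamma_j| \les R_j^{1-\alpha}$, so the $\gamma_j$ are uniformly bounded in $C^{1,\alpha}$. Their supports are disjoint, and hence $\gamma=\sum_j \gamma_j \in C^{1,\alpha}$. Inside $[-2,2]^n$ we replace $\{x_n<0\}$ by $\{x_n<\gamma_1+\dots+\gamma_j\}$ to obtain $\Omega_j$, and by $\{x_n<\gamma\}$ to obtain $\Omega$.

Fix $j$ and write $R=R_j$. For $\xi=(\xi',\xi_n)$,
\[
F(\xi):=\widehat{\one_{\Omega_j}}(\xi)-\widehat{\one_{\Omega_{j-1}}}(\xi)=\int e^{-i\xi'\cdot u} \int_0^{\gamma_j(u)} e^{-i\xi_ns} ds\, du=\hat\gamma_j(\xi')+O(|\xi_n|R^{-2-2\alpha}),
\]
where
\[
\hat\gamma_j(\xi')=\tfrac12 R^{-1-\alpha} \big( \hat\varphi_j(\xi'-Re_1)+\hat\varphi_j(\xi'+Re_1) \big).
\]
For a small $c=c(n)$, consider the directions $\theta$ with
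\[
\theta_1>0, \qquad |\theta_i| \leq c/R \quad (2 \leq i \leq n-1), \qquad |\theta_n| \leq cR^{-\frac12}.
\]
They form a set of measure $\approx R^{-(n-2)-\frac12}$. For $\xi=R\theta$ we have $|\xi'-Re_1| \leq 1$, and so $|\hat\varphi_j(\xi'-Re_1)| \geq \frac12\int\varphi_j$. The term $\hat\varphi_j(\xi'+Re_1)$ tends to $0$ as $R \to \infty$, and the error term in $F$ is $O(R^{-\frac32-2\alpha})$. For large $R$ it follows that $|F(R\theta)| \ges R^{-1-\alpha}\int\varphi_j$ on this set.

The domain $\Omega_{j-1}$ is smooth and does not depend on $R$, so it satisfies \eqref{AD}. Thus there are $c_j,C_j>0$, independent of $R$, such that for large $R$
\[
A_{\Omega_j}(R)^{\frac12} \geq R^{-\frac{n+1}2} \big( c_j R^{\frac14-\alpha}-C_j \big).
\]
Since $\alpha<\frac14$, we can take $R_j$ so large that the right-hand side exceeds $2R_j^{-\frac{n+1}2+\frac14-\alpha}(\log R_j)^{-\frac12}$. If the sequence also grows fast enough, then
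\[
\|\widehat{\one_\Omega}-\widehat{\one_{\Omega_j}}\|_{L^\infty} \leq \sum_{i>j} \|\gamma_i\|_{L^1} \leq R_j^{-n-1}
\]
for every $j$. This proves Theorem \ref{mainT} ii).

\subsection{Argument for Theorem \ref{eigT} ii)}

The hypersurface will be a staircase whose vertical steps are placed at the peaks of a wave. It suffices to work on $\R^3/(2\pi\Z)^3$. In higher dimensions we use the same functions and take the product of the hypersurface with a cube.

For a large integer $J$, let
\[
\lambda=10^{8J}, \qquad \delta=10^{-5J}, \qquad a_l=10^{5J+l}, \qquad b_l=\Big\lfloor \sqrt{\lambda^2-a_l^2} \Big\rfloor \qquad (1 \leq l \leq J),
\]
and define
\[
f(x)=\sum_{|a| \leq \sqrt\lambda} e^{iax_1} \ \sum_{l=1}^J e^{i(a_lx_2+b_lx_3)},
\]
where $a$ runs over the integers. All the frequencies of $f$ have length in $(\lambda-1,\lambda+1]$, and $\|f\|_{L^2}^2 \approx \sqrt\lambda J$.

Fix $(p,q) \in \Z^2$. Starting from $s=4\delta p$, for $l=1,\dots,J$ in turn we move $s$ by at most $\pi/a_l$ so as to make $a_ls+(b_l-\lambda)4\delta q$ a multiple of $2\pi$. The later moves change this quantity by at most $\pi/9$. We arrive at a point $s_{p,q}$ with $|s_{p,q}-4\delta p| \leq \delta/2$, at which all $J$ of these quantities are within $\pi/9$ of $2\pi\Z$. Consider the square
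\[
P_{p,q}=\{x: \ |x_1| \leq \delta/2, \ \ x_2=s_{p,q}, \ \ |x_3-4\delta q| \leq \delta/2 \}.
\]
We have $\sqrt\lambda\,\delta=10^{-J}$ and $|b_l-\lambda|\delta \leq (a_J^2/\lambda+1)\delta \les 10^{-J}$. Therefore, on $P_{p,q}$, every term of $e^{-i\lambda x_3}f$ has argument less than $\pi/4$ in absolute value, and
\begin{equation} \label{peak}
|f| \ges \sqrt\lambda J \qquad \text{on } P_{p,q}.
\end{equation}

Now take squares $Q_j \subset [0,1]^2$ of side $r_j$ whose doubles are pairwise disjoint. For each $j$ we carry out the construction above with $J=J_j$, where $J_j \to \infty$ is so large that $\delta_j \leq r_j/100$ and $r_j^2J_j \geq J_j^{\frac12}$. We keep the squares $P_{p,q}$ with $(4\delta_jp,4\delta_jq) \in Q_j$; their total area is $\approx r_j^2$. Let $\mathcal P$ be the union, over all $j$, of the squares we have kept.

We claim that $\mathcal P$ lies on a Lipschitz graph. Let $\Delta x$ be the difference of two points of $\mathcal P$. If they lie in the same square, then $\Delta x_2=0$. If they do not, then $|\Delta x_1| \leq \frac13\max(|\Delta x_2|,|\Delta x_3|)$. In both cases
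\[
|\Delta x_1-\Delta x_2| \les |\Delta x_1+\Delta x_2|+|\Delta x_3|.
\]
Thus on $\mathcal P$ the coordinate $x_1-x_2$ is a Lipschitz function of $(x_1+x_2,x_3)$. We extend this function to a Lipschitz function on $\R^2$ with the same range, and let $\Sigma$ be a bounded piece of its graph containing $\mathcal P$, viewed in the torus.

For the function $f_j$ and the frequency $\lambda_j$ corresponding to $J_j$, \eqref{peak} gives
\[
\|f_j\|^2_{L^2(\Sigma)} \ges r_j^2 \lambda_j J_j^2 \ges \lambda_j^{\frac12} J_j^{\frac12} \|f_j\|_{L^2}^2 .
\]
Since $J_j \approx \log\lambda_j$ and $f_j$ is the sum of two orthogonal functions in the ranges of $\Pi_{\lambda_j-1}$ and $\Pi_{\lambda_j}$, this proves Theorem \ref{eigT} ii).

\end{document}
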